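# Asymptotic dimension and the zeroth Novikov–Shubin invariant: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Guido and Isola's paper [GI1] asserts that $\alpha_0=d_\infty$ on every open manifold with bounded geometry, regular growth and a relative Faber–Krahn inequality. This cannot be proved at full strength, because it is false. A paraboloid-like surface has $d_\infty=3/2$ and $\alpha_0=2$, and in general neither inequality holds. Under the original hypotheses we prove the correct metric formula for $\alpha_0$ and a heat trace formula for $d_\infty$. We also prove $\alpha_0=d_\infty$ under a weaker form of the volume uniformity that the original argument uses. The proof is short and needs no pointwise large-time heat kernel estimate.

## 1. Introduction

### 1.1 The claimed theorem

Let $M$ be a connected, complete, noncompact Riemannian manifold with base point $o$. Write $|E|$ for volume, $V(x,r)=|B(x,r)|$ and $B_R=B(o,R)$. Let $n_r(E)$ be the least number of open $r$-balls that cover $E$. Let $\Delta\ge0$ be the Laplacian, $P_t=e^{-t\Delta}$, and $p_t(x,y)$ the heat kernel. Put
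$$k_t(x)=p_t(x,x),\qquad w_r(x)=1/V(x,r).$$

The hypotheses in [GI1] are the following.

* **(BG)** The injectivity radius is positive, the sectional curvature is bounded above, and the Ricci curvature is bounded below.
* **(RG)** For all $x\in M$ and $L>0$, $V(x,R+L)/V(x,R)\to1$ as $R\to\infty$.
* **(FK)** There are $a,\beta>0$ such that the first Dirichlet eigenvalue of every region $U$ in every ball $B(x,r)$ satisfies
$$\lambda_1(U)\ge \frac a{r^2}\left(\frac{V(x,r)}{|U|}\right)^\beta .$$

By passing to components and exhausting them, (FK) extends to all nonempty open $U\subset B(x,r)$.

Fix a translation-invariant state $\omega$ on $L^\infty([0,\infty))$. It is a generalized limit, and we apply it to functions of $R$ that are bounded as $R\to\infty$. Following Roe [R], set
$$\Theta(t,R)=\frac1{|B_R|}\int_{B_R}k_t,\qquad \theta(t)=\omega\big(\Theta(t,R)\big).$$
The asymptotic dimension and the zeroth Novikov–Shubin invariant are
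$$d_\infty=\lim_{r\to\infty}\limsup_{R\to\infty}\frac{\log n_r(B_R)}{\log R},\qquad 
\alpha_0=2\limsup_{t\to\infty}\frac{\log\theta(t)}{\log(1/t)}.$$
In [GI1], $\alpha_0$ is written with a regularized trace $\tau(P_t)$ in place of $\theta(t)$. Section 5 proves directly that these agree.

Theorem 4.3.2 of [GI1] states that (BG), (RG) and (FK) imply $\alpha_0=d_\infty$. The journal paper [GI2, §3] repeats the claim for manifolds of $C^\infty$-bounded geometry, with a generalized limit along a sequence of radii.

### 1.2 What was known

The argument in both papers has two ingredients. The first is the pointwise estimate
$$k_{r^2}(x)\asymp w_r(x). \tag{1}$$
The upper bound is due to Grigor'yan [G1], whose proof uses a parabolic mean value inequality obtained by iteration. Boutayeb, Coulhon and Sikora [BCS] gave another proof, using weighted Gagliardo–Nirenberg inequalities and finite propagation speed for the wave equation. The lower bound is due to Coulhon and Grigor'yan [CG].

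The second ingredient is [GI1, Lemma 4.3.1], which states that $V(x,r)\asymp V(y,r)$ for all $x,y,r$. This is the error. The comparison follows from (FK) when the two balls meet, and [GI2] states it with that restriction. Both papers, however, apply it with $r$ fixed and $d(x,y)\to\infty$.

The existing argument therefore proves $\alpha_0=d_\infty$ only under this additional uniformity assumption, and it relies on (1). I know of no earlier counterexample or correction.

### 1.3 Results

**Theorem A (the claim is false).** *There are surfaces $M_1,M_2$ of $C^\infty$-bounded geometry that satisfy (BG), (RG) and (FK), have $d_\infty=3/2$, and have the following properties.*

1. *On $M_1$, $\alpha_0=2$ for every generalized limit, including those along a sequence of radii.*
2. *On $M_2$, $\alpha_0=1$ for one translation-invariant state and $\alpha_0=2$ for another.*

All the positive results come from one estimate.

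**Theorem B.** *Assume (BG) and (FK). For $1\le r\le R$, with constants independent of $r$ and $R$,*
$$\int_{B_R}k_{r^2}\ \asymp\ n_r(B_R)\ \asymp\ \int_{B_R}w_r .$$

**Theorem C (the corrected theorem).** *Assume (BG) and (FK), and let $\omega$ be any generalized limit.*

*(a) For $r\ge1$, $\theta(r^2)\asymp\omega\big(n_r(B_R)/n_1(B_R)\big)$. Hence*
$$\alpha_0=\limsup_{r\to\infty}\frac{\log\omega\big(n_r(B_R)/n_1(B_R)\big)}{\log(1/r)}.$$

*(b) The asymptotic dimension is obtained by averaging at radius $\sqrt t$ instead of sending the radius to infinity first:*
$$d_\infty=2\limsup_{t\to\infty}\frac{\log\Theta(t,\sqrt t)}{\log(1/t)}.$$

*(c) The equality $\alpha_0=d_\infty$ holds if*
$$\sup_{x\in M}\left|\log\frac{V(x,r)}{V(o,r)}\right|=o(\log r)\qquad(r\to\infty). \tag{U}$$

The argument of [GI1] needs the left side of (U) to be bounded. So (c) contains everything that argument validly proves. The singular trace statement [GI1, Corollary 4.2.4] is formulated with $\alpha_0$ and does not use the faulty lemma. We do not treat it here.

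### 1.4 What is new and what is simpler

The contributions are the counterexamples, the corrected statement, and the direct proof. The statement of Theorem B also follows from (1), and an analogue for compact spaces with Gaussian heat kernel bounds appears in [CKP].

The simplification is that only *integrals of $k_{r^2}$ over $r$-balls* are needed. Their supremum $S(r^2)$ satisfies
$$S(2t)\le\tfrac12S(t)+C,$$
by one truncation and one weighted $L^2$ estimate. This avoids mean value inequalities, Moser iteration, $L^p$ interpolation, the wave equation and pointwise Gaussian bounds at large times.

The individual tools are classical. Applying an $L^1$–$L^2$ inequality to $p_t(x,\cdot)$ is Nash's idea [N], and localized forms appear in [K, BCS]. The truncation, and the fact that (FK) implies volume doubling, are in [G1]. The exponential weight goes back to Gaffney [Ga].

### 1.5 Standard facts used

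On every complete manifold, $p_t$ is smooth, positive and symmetric, has the semigroup property, and satisfies $\int p_t(x,y)\,dy\le1$ (see [G2]). Consequently
$$\|p_t(x,\cdot)\|_2^2=k_{2t}(x),\qquad p_t(x,y)^2\le k_t(x)k_t(y).$$
By the spectral theorem, $t\mapsto k_t(x)$ is nonincreasing and convex.

We use (BG) only through the following bounds, for each *fixed* $r,t>0$:
$$0<\inf_xV(x,r)\le\sup_xV(x,r)<\infty,\qquad \sup_xk_t(x)<\infty. \tag{2}$$
The volume bounds are the Günther and Bishop comparisons. The last bound follows from them and the Li–Yau estimate $k_t(x)\le C(t)/V(x,\sqrt t)$, valid whenever the Ricci curvature is bounded below [LY]. It ensures that $\theta(t)$ is defined and gives no decay in $t$.

## 2. Proof of Theorem B

Constants $c,C>0$ depend only on $M$.

**Step 1: doubling.** The tent function $\phi=(\rho-d(z,\cdot))_+$ satisfies
$$\frac{\|\nabla\phi\|_2^2}{\|\phi\|_2^2}\le\frac{4\,V(z,\rho)}{\rho^2\,V(z,\rho/2)}. \tag{3}$$
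Fix $\nu>\max(\dim M,2/\beta)$. Given $z$ and $r>0$, choose $\rho\in(0,r]$ minimizing $V(z,\rho)/\rho^\nu$. The minimum exists because this function is lower semicontinuous and tends to infinity at $0$.

By minimality, $V(z,\rho)\le2^\nu V(z,\rho/2)$. So (3) gives $\lambda_1(B(z,\rho))\le2^{\nu+2}\rho^{-2}$. Apply (FK) to $B(z,\rho)\subset B(z,r)$ and use minimality again:
$$V(z,r)\le C(r/\rho)^{2/\beta}V(z,\rho)\le C(r/\rho)^\nu V(z,\rho)\le C2^\nu V(z,r/2).$$
Thus there is a constant $D$ with $V(z,2r)\le DV(z,r)$ for all $z$ and $r$.

It follows that *an $r$-separated set has at most $D^4$ points in any ball $B(y,2r)$.* Indeed, the balls $B(z,r/2)$ about these points are disjoint subsets of $B(y,3r)$. Each has volume at least $D^{-4}V(y,3r)$, since $B(y,3r)\subset B(z,8r)$.

**Step 2: the lower bound.** Let $\phi$ be the tent function with $\rho=r/4$, normalized in $L^2$. By (3), $r^2\|\nabla\phi\|_2^2\le64D$. Jensen's inequality for the spectral measure of $\phi$, followed by Cauchy–Schwarz, gives
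$$e^{-64D}\le\langle P_{r^2}\phi,\phi\rangle\le\Big(\int\phi\sqrt{k_{r^2}}\Big)^2\le\int_{B(z,r/4)}k_{r^2}. \tag{4}$$

**Step 3: from time $t$ to time $2t$.** We claim that, for $t=r^2$,
$$k_{2t}\le\frac1{2D^4}\,k_t+C\,P_tw_r. \tag{5}$$
Fix $x$ and put $u=p_t(x,\cdot)$. For $z\in M$ let $B'=B(z,2r)$. Choose a $1/r$-Lipschitz function $\chi:M\to[0,1]$ equal to $1$ on $B(z,r)$ and to $0$ outside $B'$. Put $g=\chi u$ and $s=K/|B'|$, where $K$ is chosen below.

Since $\int g\le1$, the open set $\{g>s\}\subset B'$ has volume at most $|B'|/K$. Integrate the inequality $g^2\le(g-s)_+^2+2sg$ and apply (FK) to $(g-s)_+$:
$$\begin{aligned}
\int_{B(z,r)}u^2&\le\frac{4r^2}{aK^\beta}\|\nabla g\|_2^2+\frac{2K}{|B'|}\int_{B'}u\\
&\le\frac{8}{aK^\beta}\int_{B'}\big(t|\nabla u|^2+u^2\big)+2KD\int_{B'}u\,w_r .
\end{aligned}$$
The last line uses $V(y,r)\le V(z,4r)\le D|B'|$ for $y\in B'$.

Sum over $z$ in a maximal $r$-separated subset of $M$. The balls $B(z,r)$ cover $M$, and each point lies in at most $D^4$ of the balls $B'$. Hence
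$$k_{2t}(x)=\|u\|_2^2\le\frac{8D^4}{aK^\beta}\big(t\|\nabla u\|_2^2+\|u\|_2^2\big)+2KD^5\,P_tw_r(x).$$
Now $u=P_{t/2}v$ with $v=p_{t/2}(x,\cdot)$, and $(1+\lambda)e^{-\lambda}\le1$ for $\lambda\ge0$. So
$$t\|\nabla u\|_2^2+\|u\|_2^2=\big\langle(1+t\Delta)e^{-t\Delta}v,v\big\rangle\le\|v\|_2^2=k_t(x).$$
Choosing $K$ with $aK^\beta=16D^8$ proves (5).

**Step 4: the last term of (5).** We claim that
$$\int_{B(z,r)}P_{r^2}w_r\le C. \tag{6}$$
Let $h=e^{-d(z,\cdot)/r}$. For real $g\in L^2$ and $v=P_tg$,
$$\frac d{dt}\|hv\|_2^2=-2\int h^2|\nabla v|^2-4\int hv\,\nabla h\cdot\nabla v\le2\int|\nabla h|^2v^2\le\frac2{r^2}\|hv\|_2^2.$$
Thus $\|hP_{r^2}g\|_2\le e\|hg\|_2$. By monotone convergence this also holds for $g=w_r$.

For $j\ge0$, consider the shell of points $y$ with $2^j-1\le d(z,y)/r<2^{j+1}-1$. Its volume is at most $D^{j+1}V(z,r)$. On it $B(z,r)\subset B(y,2^{j+1}r)$, so $w_r(y)\le D^{j+1}/V(z,r)$. Therefore
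$$\|hw_r\|_2^2\le\frac1{V(z,r)}\sum_{j\ge0}D^{3j+3}e^{2-2^{j+1}}=\frac C{V(z,r)}.$$
Since $h\ge1/e$ on $B(z,r)$, Cauchy–Schwarz bounds the left side of (6) by $e^2V(z,r)^{1/2}\|hw_r\|_2\le C$.

**Step 5: the upper bound.** Let
$$S(t)=\sup_z\int_{B(z,\sqrt t)}k_t .$$
By Step 1, a ball of radius $\sqrt{2t}$ is covered by at most $D^4$ balls of radius $\sqrt t$. Integrating (5) over these balls and using (6) gives
$$S(2t)\le\tfrac12S(t)+C.$$
For $1\le t\le2$ we have $S(t)\le\sup k_1\cdot\sup_zV(z,2)<\infty$. By induction, $S$ is bounded on $[1,\infty)$.

**Step 6: counting balls.** Let $r\ge1$. By Steps 2 and 5, the function $F=k_{r^2}$ satisfies
$$\int_{B(z,r/4)}F\ge c,\qquad\int_{B(z,r)}F\le C\qquad\text{for all }z. \tag{7}$$
So does $F=w_r$, by doubling. For either function, covering $B_R$ gives $\int_{B_R}F\le Cn_r(B_R)$.

Conversely, a maximal $r$-separated subset of $B_R$ has at least $n_r(B_R)$ points. Move each point a distance $r/4$ towards $o$ along a minimizing geodesic, stopping at $o$ if it is reached. The $r/4$-balls about the new points are disjoint, and they lie in $B_R$ because $r\le R$. So $\int_{B_R}F\ge cn_r(B_R)$. ∎

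## 3. Proof of Theorem C

For each fixed $r\ge1$, Theorem B and (2) show that $n_r(B_R)/|B_R|$ stays between two positive constants for $R\ge r$. Hence
$$d_\infty=\limsup_{R\to\infty}\frac{\log|B_R|}{\log R}. \tag{8}$$
Dividing Theorem B by $|B_R|\asymp n_1(B_R)$ and applying $\omega$ gives, uniformly in $r\ge1$,
$$\theta(r^2)\asymp\omega\left(\frac{n_r(B_R)}{n_1(B_R)}\right)\asymp\omega\left(\frac1{|B_R|}\int_{B_R}w_r\right). \tag{9}$$
This proves (a).

Taking $R=r$ in Theorem B gives $\Theta(r^2,r)\asymp1/|B_r|$. With (8), this proves (b).

Under (U) we have $w_r(x)=r^{o(1)}/|B_r|$ uniformly in $x$. Then (9) gives $\theta(r^2)=r^{o(1)}/|B_r|$, and (8) proves (c). ∎

**Remark (the spectral density).** In [GI1], $\alpha_0$ is also expressed through the distribution function $N$ defined by $\theta(t)=\int e^{-t\lambda}\,dN(\lambda)$. This gives the same number. Indeed, (9) and doubling give $\theta(t)\le C\theta(2t)$ for $t\ge1$, while for every $K>0$
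$$N(1/t)\le e\,\theta(t),\qquad\theta(2t)\le N(K/t)+e^{-K}\theta(t).$$
For a large fixed $K$ the last term can be absorbed, and we get $N(1/t)\asymp\theta(t)$. The large-scale Weyl law therefore reads
$$N(r^{-2})\asymp\omega\big(n_r(B_R)/|B_R|\big)\qquad(r\ge1).$$

## 4. Proof of Theorem A

The idea is that on a paraboloid, a ball of fixed radius far from the vertex is almost Euclidean. Roe's average sees only such balls, whereas $d_\infty$ measures the growth of balls about the vertex. We verify all the hypotheses for a family of surfaces that contains both examples.

### 4.1 A family of surfaces

Let $q_0:\mathbb R\to\mathbb R$ be continuous and piecewise linear. Suppose that $q_0(u)=u$ for $u\le0$, and that $q_0\ge0$ and $|q_0'|\le\frac12$ on $(0,\infty)$. Let $q$ be the convolution of $q_0$ with a smooth even probability density supported in $[-1,1]$. Put $f(s)=e^{q(\log s)}$ and give $\mathbb R^2$ the metric
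$$ds^2+f(s)^2d\varphi^2$$
in polar coordinates. Since $f(s)=s$ near $0$, this is a smooth complete surface, and $s$ is the distance from the origin $o$.

We have $-\frac12\le sf'/f\le1$, so $s/f(s)$ and $\sqrt s\,f(s)$ are nondecreasing. Therefore
$$f(s)\le s,\qquad\tfrac12Rf(R)\le\int_0^Rf=\frac{|B_R|}{2\pi}\le2Rf(R). \tag{10}$$

**Regular growth.** By (10),
$$\frac1{2R}\le\frac d{dR}\log|B_R|\le\frac2R. \tag{11}$$
This gives (RG) at $o$. It follows at every $x$, since $B_{R-s(x)}\subset B(x,R)\subset B_{R+s(x)}$.

**Bounded geometry.** For $s\ge e$ we have $f\ge1$, and $f^{(j)}/f=O(s^{-j})$ for each $j\ge1$. So as $s_0\to\infty$, the metric on a band $|s-s_0|\le L$ of fixed width becomes $C^\infty$-close to that of the flat cylinder of circumference $2\pi f(s_0)\ge2\pi$. In particular, the curvature and all its covariant derivatives are bounded.

The same comparison shows that, for each $r\ge1$ and all $x$ outside a compact set depending on $r$,
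$$V(x,r)\asymp r\min\{r,f(s(x))\}, \tag{12}$$
with absolute constants. Thus $\inf_xV(x,1)>0$. A complete manifold with this property and bounded curvature has positive injectivity radius [CGT, §4].

**The Faber–Krahn inequality.** We prove (FK) with $\beta=1$. Fix a ball $B(x,r)$ and put
$$s_0=s(x),\qquad b=s_0+r,\qquad I=\big((s_0-r)_+,\,b\big),\qquad\kappa=1+r/f(b).$$
Note that $r^2/\kappa\asymp\min\{r^2,rf(b)\}$. We claim that, for $s\le\sigma$ in $I$,
$$V(x,r)\le\frac{Cr^2}\kappa,\qquad f(s)\le C\kappa f(\sigma),\qquad\int_{I\cap(0,\sigma)}f\le C\kappa f(\sigma)^2. \tag{13}$$

Suppose first that $r\le s_0/2$. Then $I\subset(b/3,b)$, so $f\asymp f(b)$ on $I$. The ball lies in the product of $I$ with an arc of angle at most $\min\{2\pi,Cr/f(b)\}$. All three bounds follow.

Suppose next that $r>s_0/2$. Then $b<3r$, and (10) gives
$$V(x,r)\le4\pi bf(b)\le C\min\{r^2,rf(b)\}.$$
Also $\sigma/f(\sigma)\le b/f(b)\le3\kappa$. The other two bounds now follow from $f(s)\le\sigma$ and $\int_0^\sigma f\le2\sigma f(\sigma)$. This proves (13).

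We now use the slicing argument of Gagliardo and Nirenberg. Let $U\subset B(x,r)$ be open and $g\in C_c^\infty(U)$. Put
$$J=\|\nabla g\|_1,\qquad G(s)=\int_0^{2\pi}|g|\,d\varphi,\qquad H(s)=\int_0^{2\pi}|\partial_\varphi g|\,d\varphi.$$
Then $\int_I|G'|f\,ds\le J$, $\int_IH\,ds\le J$, and $G(s)\le\int_s^b|G'|$. The second bound in (13) gives $fG\le C\kappa J$ on $I$. The third bound and Minkowski's inequality give
$$\Big(\int_IG^2f\Big)^{1/2}\le\int_I|G'(\sigma)|\Big(\int_{I\cap(0,\sigma)}f\Big)^{1/2}d\sigma\le C\sqrt\kappa\,J.$$
Since $\max_\varphi|g|\le G+H$, we obtain
$$\|g\|_2^2\le\int_I(G+H)\,Gf\,ds\le C\kappa J^2\le\frac{Cr^2}{V(x,r)}\,|U|\,\|\nabla g\|_2^2 .$$
The last step uses Cauchy–Schwarz and the first bound in (13). This is (FK).

### 4.2 The surface $M_1$

Take $q_0(u)=u/2$ for $u\ge0$, so that $f(s)=\sqrt s$ for $s\ge e$. Then $|B_R|\asymp R^{3/2}$ for $R\ge1$, and (8) gives $d_\infty=3/2$.

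For each $r\ge1$, (12) gives $w_r\asymp r^{-2}$ outside a compact set, with absolute constants. A compact set contributes nothing to the last term of (9), because $|B_R|\to\infty$. Hence $\theta(r^2)\asymp r^{-2}$, and $\alpha_0=2$ for every generalized limit.

Since (FK) implies doubling and (1), this surface also satisfies the hypotheses of [GI2].

### 4.3 The surface $M_2$

Let $u_1=2$ and $u_{j+1}=2u_j^2$. Put
$$q_0(u)=\tfrac12\min\{u-u_j,\ u_j^2-u\}\qquad\text{for }u\in[u_j,u_j^2],$$
and $q_0=0$ on the rest of $[0,\infty)$. Then $\limsup_{u\to\infty}q(u)/u=1/2$. So (8) and (10) give $d_\infty=3/2$.

For any sequence $R_j\to\infty$ and any free ultrafilter $\mathcal U$ on $\mathbb N$, the formula
$$\omega(F)=\lim_{j\to\mathcal U}\frac1{R_j}\int_{R_j}^{2R_j}F(R)\,dR$$
defines a translation-invariant state. We make two choices of $R_j$. In each, fix $r\ge1$ and $0<\delta<1$, let $j$ be large, and let $R\in[R_j,2R_j]$.

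* If $\log R_j$ is the midpoint of $[u_j^2,u_{j+1}]$, then $f=1$ on $[\delta R,R]$. By (12), $w_r\asymp r^{-1}$ on $B_R\setminus B_{\delta R}$.
* If $\log R_j$ is the midpoint of $[u_j,u_j^2]$, then $f\ge r$ on $[\delta R,R]$. By (12), $w_r\asymp r^{-2}$ on $B_R\setminus B_{\delta R}$.

The constants are absolute. Moreover $w_r$ is bounded, and $|B_{\delta R}|\le\sqrt\delta\,|B_R|$ by (11). Insert these estimates in (9) and let $\delta\to0$ with $r$ fixed. This gives $\theta(r^2)\asymp r^{-1}$ for the first state and $\theta(r^2)\asymp r^{-2}$ for the second. So $\alpha_0=1$ and $\alpha_0=2$, respectively. ∎

## 5. The regularized trace

It remains to check that our $\alpha_0$ is the invariant of [GI1]. We use only the definition of the trace given there.

Let $\mathcal A$ be the norm closure of the finite propagation operators on $L^2(M)$, and let $E_R$ be multiplication by $1_{B_R}$. For $A\in\mathcal A_+$ put
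$$\tau_0(A)=\omega\big(\operatorname{Tr}(E_RAE_R)/|B_R|\big)$$
if the quotient is bounded for large $R$, and $\tau_0(A)=\infty$ otherwise. Then
$$\tau(A)=\sup\{\psi(A):\psi\in\mathcal A^*_+,\ \psi\le\tau_0\}.$$
The further semifinite extension made in [GI1] does not change finite values.

**Proposition** (compare [GI1, Corollary 3.4.3])**.** *Under (BG) and (RG), $\tau(P_t)=\theta(t)$ for all $t>0$.*

*Proof.* We have $\operatorname{Tr}(E_RP_tE_R)=\|P_{t/2}E_R\|_{HS}^2=\int_{B_R}k_t$. So $\tau(P_t)\le\tau_0(P_t)=\theta(t)$.

For the converse, fix $s>0$. The formula $\psi_s(A)=\tau_0(P_sAP_s)$ defines a positive functional on $\mathcal A$ of norm $\theta(2s)<\infty$. We show that $\psi_s\le\tau_0$.

Let $\chi=(1-d(\cdot,B_R))_+$. Since $P_s$ does not increase mass and $0\le1-P_s\le\min(1,s\Delta)$,
$$\begin{aligned}
\int_{M\setminus B_R}P_s1_{B_R}&\le\big\langle(1-P_s)1_{B_R},1_{B_R}\big\rangle\\
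&\le\big(\|\chi-1_{B_R}\|_2+\sqrt s\,\|\nabla\chi\|_2\big)^2\le(1+\sqrt s)^2\,|B_{R+1}\setminus B_R|.
\end{aligned}$$
By (RG) this is $o(|B_R|)$. As $p_s$ is bounded, $\|(1-E_R)P_sE_R\|_{HS}^2=o(|B_R|)$. Writing $P_sE_R=E_RP_sE_R+(1-E_R)P_sE_R$, we get, for $A\ge0$,
$$\|A^{1/2}P_sE_R\|_{HS}\le\|A^{1/2}E_R\|_{HS}+o(|B_R|^{1/2}).$$
If $\tau_0(A)<\infty$, square this, divide by $|B_R|$ and apply $\omega$. The result is $\psi_s(A)\le\tau_0(A)$, as required.

Hence $\tau(P_t)\ge\psi_s(P_t)=\theta(t+2s)$. The function $\theta$ is finite and convex on $(0,\infty)$, hence continuous. Let $s\to0$. ∎
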